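\documentclass[11pt]{amsart}

\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hz}{\mathbf{H}^{(z)}}

\begin{document}

\title[The homeomorphism between CB processes and $\Lambda$-coalescents]{A short proof of the homeomorphism between continuous-state branching processes and $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caballero, Gonz\'alez Casanova and P\'erez found an explicit homeomorphism between the continuous-state branching processes with a prescribed compensated drift and the $\Lambda$-coalescents with no atom at $1$. We give a short proof of their theorem. On both sides, the generator depends continuously on $\Lambda$, and an explicit formula recovers a sequence of moments of $\Lambda$ from the law of the process. The argument uses neither the Lamperti transformation nor a coupling, and explosive processes need no separate treatment. We also determine when the theorem remains true on an infinite time horizon.
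\end{abstract}

\maketitle

{\small {\it AMS 2020 subject classifications}: 60J80, 60J90, 60F17}

\section{Introduction}

A jump of size $w$ in a population of size $z$ creates a family which makes up a fraction $T_z(w)=w/(w+z)$ of the new population. This suggests associating, with a continuous-state branching (CB) process of characteristic triplet $(b,c,\nu)$, the coalescent with measure
\begin{equation}\label{Lambda}
\Lambda(dy)=\frac{c}{z}\,\delta_0(dy)+zy^2\,\mathbf{T}^{(z)}(\nu)(dy),
\end{equation}
where $\mathbf{T}^{(z)}(\nu)$ is the image of $\nu$ under $T_z$. Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP} derived this correspondence from a culling procedure and moment duality. Their Theorem 7.1 states that, once a compensated drift is fixed, it is a homeomorphism between two spaces of laws of processes. The purpose of this paper is to give a simpler proof of that theorem.

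The $\Lambda$-coalescents of Pitman \cite{Pitman} and Sagitov \cite{Sagitov} had been linked to CB processes in several earlier works. Bertoin and Le Gall \cite{BLG} treated Neveu's process, and Birkner et al.\ \cite{Seven} the stable processes. Small-time correspondences are due to Berestycki, Berestycki and Limic \cite{BBL} and to Johnston and Lambert \cite{JL}, in whose work $T_z$ already appears. More recently, Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite{GKNP} extended the homeomorphism to several types.

The proof in \cite{CGP} passes from triplets to L\'evy processes, and then to CB processes by \cite[Corollary 6]{CPU}. That corollary rests on the Lamperti representation and on a stability theory for time-change equations with discontinuous coefficients, in which the explosive case is treated separately. Coalescents are handled by a coupling and an estimate of the Prohorov distance. These arguments show that the laws depend continuously on the parameters. A homeomorphism also requires the converse, which is not spelled out in \cite{CGP}.

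We obtain both directions from the generators. For a CB process $X$ with branching mechanism $\psi$, the generator sends $e^{-\lambda v}$ to $\psi(\lambda)ve^{-\lambda v}$. This makes the law a continuous function of $\psi$. It also gives
\begin{equation}\label{ratio}
\psi(\lambda)=\frac{\E_x\big[e^{-\lambda X_T}\big]-e^{-\lambda x}}{\E_x\big[\int_0^TX_se^{-\lambda X_s}\,ds\big]},\qquad\lambda>0,
\end{equation}
which displays $\psi$ as a continuous function of the law. The second differences of $\psi$ are weighted moments of $\Lambda$, so the Weierstrass theorem finishes the argument. For the coalescent, the total merger rates play the role of $\psi$.

The individual tools are classical. Convergence through generators is the method of Trotter and Kurtz \cite{EK}. Exponential test functions and finite differences of Laplace exponents are standard for CB processes; see Li \cite[Chapters 1 and 2]{Li}. The martingale behind \eqref{ratio} is used in \cite[Section 2.1]{CLU}. Criteria for the convergence of branching processes go back to Grimvall \cite{Grimvall} and Helland \cite{Helland}, and the continuity of the law of the coalescent in $\Lambda$ to Pitman \cite[Theorem 1]{Pitman}. Our contribution is the short route to the homeomorphism. Apart from the existence of the processes and general facts about Feller processes and weak convergence, we import only Aldous's tightness criterion.

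The paper is organized as follows.
\begin{itemize}
\item[(1)] Section \ref{pre} fixes the notation and records two general lemmas.
\item[(2)] Section \ref{main} proves the homeomorphism, which is Theorem \ref{homeo}.
\item[(3)] As in \cite[Theorem 7.1]{CGP}, the CB processes in that theorem are observed on $[0,T]$. Section \ref{infinite} shows that the result survives in the uniform Skorohod topology on the whole half-line, except at the constant process.
\item[(4)] Section \ref{normal} explains, with two examples, in which normalization of the triplet the formulas of \cite[Theorem 7.1]{CGP} must be read.
\end{itemize}
The last two sections are not used in the proof of Theorem \ref{homeo}.

\section{Notations and prerequisites}\label{pre}

We fix $x,z,T\in(0,\infty)$ and write $\Rightarrow$ for convergence in law. All our path spaces are separable, so their Prohorov distances metrize $\Rightarrow$. A Feller process a.s.\ does not jump at a given time. Hence convergence to it in the Skorohod space $\D(\R_+,E)$ implies convergence in $\D([0,T],E)$, as well as convergence of the marginals.

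\subsection{Continuous-state branching processes}
A characteristic triplet consists of $b\in\R$, $c\geq0$ and a measure $\nu$ on $(0,\infty)$ with $\int(1\wedge w^2)\nu(dw)<\infty$. Its compensated drift is
\begin{equation}\label{drift}
\tilde b=b+\int_{(0,\infty)}\Big(\frac{w}{1+w^2}-w1_{\{w\leq1\}}\Big)\nu(dw).
\end{equation}
Its branching mechanism, in the usual L\'evy--Khintchine normalization (see Section \ref{normal}), is the convex function
\begin{align}
\psi(\lambda)&=-b\lambda+\frac c2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda w}-1+\lambda w1_{\{w\leq1\}}\big)\nu(dw)\notag\\
&=-\tilde b\lambda+\frac c2\lambda^2+\int_{(0,\infty)}\Big(e^{-\lambda w}-1+\frac{\lambda w}{1+w^2}\Big)\nu(dw),\qquad\lambda\geq0.\label{psi}
\end{align}

We give $[0,\infty]$ the metric $d(v,v')=|e^{-v}-e^{-v'}|$. For $\lambda>0$, the functions $e_\lambda(v)=e^{-\lambda v}$ and $ve^{-\lambda v}$ are continuous on this compact space, with value $0$ at $\infty$. The CB process $X$ with mechanism $\psi$ is the Feller process on $[0,\infty]$ whose semigroup satisfies
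\begin{equation}\label{semigroup}
P_te_\lambda=e_{u_t(\lambda)},\qquad \partial_tu_t(\lambda)=-\psi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda,
\end{equation}
where $0<u_t(\lambda)<\infty$ for all $t\geq0$ and $\lambda>0$; see \cite{Silverstein} and \cite[Section 1.3]{CLU}. Explosion is allowed, and we always take $X_0=x$. The map $\lambda\mapsto e_\lambda$ is differentiable in the supremum norm. By the chain rule, $e_\lambda$ is in the domain of the generator $A$, and
\begin{equation}\label{generator}
Ae_\lambda(v)=\psi(\lambda)\,ve^{-\lambda v}.
\end{equation}

The uniform Skorohod topology on $\D([0,T],[0,\infty])$ is given by the distance
\begin{equation}\label{rho}
\rho_T(\omega,\omega')=\inf_\theta\,\sup_t\,\big\{|\theta(t)-t|\vee d(\omega(\theta(t)),\omega'(t))\big\},
\end{equation}
where $\theta$ runs over the increasing homeomorphisms of $[0,T]$. Since $T$ is finite, this is the $J_1$ topology. On finite-valued paths it induces the usual topology of $\D([0,T],\R_+)$.

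\subsection{Coalescents}
Let $\mathcal P$ be the compact metric space of partitions of $\N$, in which two partitions are close when their restrictions to $[k]=\{1,\dots,k\}$ agree for a large $k$. Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent $\Pi$ is the Feller process on $\mathcal P$ whose restriction to each $[k]$ is the following Markov chain \cite{Pitman}: when there are $j$ blocks, any given $i$ of them merge at rate
\begin{equation}\label{rates}
\lambda_{j,i}=\int_{[0,1]}y^{i-2}(1-y)^{j-i}\Lambda(dy),\qquad 2\leq i\leq j.
\end{equation}
We start $\Pi$ from the partition into singletons. We write $\Lambda_n\to\Lambda$ for weak convergence of finite measures on $[0,1]$, and $\mathcal M$ for the set of such measures with no atom at $1$.

\subsection{Two convergence criteria}
The first criterion is the method of moments.

\begin{lemma}\label{moments}
Let $g,h\in\mathcal C([0,1])$, with $g$ strictly positive and $h$ injective. Let $\Lambda_n,\Lambda$ be finite measures on $[0,1]$ such that $\int gh^k\,d\Lambda_n\to\int gh^k\,d\Lambda$ for all integers $k\geq0$. Then $\Lambda_n\to\Lambda$.
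\end{lemma}
\begin{proof}
The case $k=0$ bounds the total masses. For $f\in\mathcal C([0,1])$, the function $f/g$ is a uniform limit of polynomials in $h$. Thus the functions $gh^k$ span a dense subspace of $\mathcal C([0,1])$.
\end{proof}

The second is an easy case of the convergence theorem for Feller processes \cite[Theorem 19.25]{Ka}. A direct proof is included in Appendix \ref{app}.

\begin{lemma}\label{feller}
Let $Y^n,Y$ be Feller processes on a compact metric space $(E,d)$, started at the same point, with semigroups $P^n,P$ and generators $A_n,A$. Suppose that $\mathcal D\subset\mathcal C(E)$ has dense linear span, lies in the domains of all these generators, and satisfies $P_s\mathcal D\subset\mathcal D$ for all $s\geq0$. If
\begin{equation}\label{criterion}
\lim_{n\to\infty}\,\sup_{s\leq t}\|(A_n-A)P_sf\|_\infty=0,\qquad f\in\mathcal D,\ t>0,
\end{equation}
then $Y^n\Rightarrow Y$ in $\D(\R_+,E)$.
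\end{lemma}

\section{CB processes and $\Lambda$-coalescents form homeomorphic spaces}\label{main}

We use $\Lambda$ as a coordinate on both spaces, and show for each of them that the laws converge if and only if the coordinates do.

The map $T_z$ is a bijection from $(0,\infty)$ to $(0,1)$, with inverse $w(y)=zy/(1-y)$, and $T_z(w)^2$ lies between two positive multiples of $1\wedge w^2$. Hence \eqref{Lambda} and \eqref{drift} define a bijection $(b,c,\nu)\mapsto(\tilde b,\Lambda)$ from the set of triplets onto $\R\times\mathcal M$. The triplet with coordinates $(r,\Lambda)$ is given by
\begin{equation}\label{inverse}
\begin{gathered}
c=z\Lambda(\{0\}),\qquad \nu=(\mathbf T^{(z)})^{-1}\Big(1_{(0,1)}(y)\frac{\Lambda(dy)}{zy^2}\Big),\\
b=r-\int_{(0,\infty)}\Big(\frac{w}{1+w^2}-w1_{\{w\leq1\}}\Big)\nu(dw).
\end{gathered}
\end{equation}

\begin{proposition}\label{CB}
Let $X^n,X$ be CB processes with coordinates $(r_n,\Lambda_n),(r,\Lambda)\in\R\times\mathcal M$ and mechanisms $\psi_n,\psi$. The following are equivalent:
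\begin{itemize}
\item[(a)] $r_n\to r$ and $\Lambda_n\to\Lambda$;
\item[(b)] $\psi_n\to\psi$ pointwise on $[0,\infty)$;
\item[(c)] $X^n\Rightarrow X$ in $\D([0,T],[0,\infty])$.
\end{itemize}
\end{proposition}
\begin{proof}
\textit{(a) implies (b).} For $\lambda\geq0$ and $0<y<1$, write $w=w(y)$ and set
\[
K_\lambda(y)=\frac1{zy^2}\Big(e^{-\lambda w}-1+\frac{\lambda w}{1+w^2}\Big).
\]
This function extends continuously to $[0,1]$, with $K_\lambda(0)=z\lambda^2/2$ and $K_\lambda(1)=-z^{-1}1_{\{\lambda>0\}}$. The implication follows because \eqref{psi} now reads
\begin{equation}\label{kernel}
\psi(\lambda)=-r\lambda+\int_{[0,1]}K_\lambda\,d\Lambda.
\end{equation}

\textit{(b) implies (a).} Second differences remove the terms of \eqref{kernel} that are affine in $\lambda$. For $k\geq0$ they give
\[
\psi(k)-2\psi(k+1)+\psi(k+2)=\int_{[0,1]}gh^k\,d\Lambda,\qquad g(y)=\frac{(1-e^{-w})^2}{zy^2},\quad h(y)=e^{-w}.
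\]
Here $g$ is continuous and strictly positive on $[0,1]$, with $g(0)=z$ and $g(1)=1/z$, while $h$ is continuous and decreases strictly from $1$ to $0$. Lemma \ref{moments} gives $\Lambda_n\to\Lambda$. Then \eqref{kernel} with $\lambda=1$ gives $r_n\to r$.

\textit{(b) implies (c).} Take $\mathcal D=\{1\}\cup\{e_\lambda:\lambda>0\}$. It is invariant by \eqref{semigroup}, and its span is dense by the Stone--Weierstrass theorem. By \eqref{generator} and the bound $ve^{-uv}\leq1/u$,
\[
\|(A_n-A)P_se_\lambda\|_\infty\leq\frac{|\psi_n(u_s(\lambda))-\psi(u_s(\lambda))|}{u_s(\lambda)}.
\]
The set $\{u_s(\lambda):s\leq t\}$ is compact in $(0,\infty)$, and the convex functions $\psi_n$ converge uniformly on such sets. So Lemma \ref{feller} applies.

\textit{(c) implies (b).} All mechanisms vanish at $0$, so let $\lambda>0$. Inserting \eqref{generator} in $P_Te_\lambda-e_\lambda=\int_0^TP_sAe_\lambda\,ds$ gives
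\[
\E_x\big[e^{-\lambda X_T}\big]-e^{-\lambda x}=\psi(\lambda)\,\E_x\Big[\int_0^TX_se^{-\lambda X_s}\,ds\Big],
\]
and likewise for $X^n$. The expectation on the right is positive, since $X$ is right-continuous and $0<x<\infty$. The functionals $e^{-\lambda\omega(T)}$ and $\int_0^T\omega(s)e^{-\lambda\omega(s)}ds$ are bounded. They are also continuous, because convergence for $\rho_T$ implies pointwise convergence at $T$ and at all but countably many other times. Both expectations therefore converge, and $\psi_n(\lambda)\to\psi(\lambda)$.
\end{proof}

\begin{proposition}\label{coal}
Let $\Pi^n,\Pi$ be coalescents with measures $\Lambda_n,\Lambda$. Then $\Pi^n\Rightarrow\Pi$ in $\D(\R_+,\mathcal P)$ if and only if $\Lambda_n\to\Lambda$.
\end{proposition}
\begin{proof}
Suppose that $\Lambda_n\to\Lambda$. Let $\mathcal D_k$ be the finite-dimensional space of functions of $\pi\in\mathcal P$ that depend only on $\pi|_{[k]}$. It is invariant under the semigroups, and the generators act on it as the rate matrices given by \eqref{rates}. These matrices converge, so \eqref{criterion} holds for $f\in\mathcal D_k$. Since $\bigcup_k\mathcal D_k$ is dense in $\mathcal C(\mathcal P)$, Lemma \ref{feller} gives $\Pi^n\Rightarrow\Pi$.

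Conversely, suppose that $\Pi^n\Rightarrow\Pi$. The total merger rate of $k\geq1$ blocks is
\[
\gamma_k(\Lambda)=\sum_{i=2}^k\binom ki\lambda_{k,i}=\int_{[0,1]}\frac{1-(1-y)^k-ky(1-y)^{k-1}}{y^2}\,\Lambda(dy),
\]
where the integrand is a polynomial. The partitions whose restriction to $[k]$ consists of singletons form an open and closed set, in which $\Pi_1$ lies with probability $e^{-\gamma_k(\Lambda)}$. Hence $\gamma_k(\Lambda_n)\to\gamma_k(\Lambda)$. Subtracting consecutive integrands gives the well-known identity
\[
\gamma_{k+1}(\Lambda)-\gamma_k(\Lambda)=k\int_{[0,1]}(1-y)^{k-1}\Lambda(dy),\qquad k\geq1.
\]
Lemma \ref{moments}, with $g=1$ and $h(y)=1-y$, now gives $\Lambda_n\to\Lambda$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.1]{CGP}}]\label{homeo}
Let $\mathbf L$ be the space of laws on $\D(\R_+,\mathcal P)$ of the $\Lambda$-coalescents with $\Lambda(\{1\})=0$. For $r\in\R$, let $\mathbf\Psi_r$ be the space of laws on $\D([0,T],[0,\infty])$ of the CB processes with $\tilde b=r$. Give both spaces their Prohorov distances.

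For every $z>0$, the map $\Hz:\mathbf\Psi_r\to\mathbf L$ which sends the CB process with triplet $(b,c,\nu)$ to the coalescent with measure \eqref{Lambda} is a homeomorphism. Its inverse sends the $\Lambda$-coalescent to the CB process with triplet \eqref{inverse}.
\end{theorem}
\begin{proof}
For $\Lambda\in\mathcal M$, let $F(\Lambda)$ be the law of the CB process with triplet \eqref{inverse}, and let $G(\Lambda)$ be the law of the $\Lambda$-coalescent. The maps $F:\mathcal M\to\mathbf\Psi_r$ and $G:\mathcal M\to\mathbf L$ are onto. By Propositions \ref{CB} and \ref{coal},
\[
F(\Lambda_n)\to F(\Lambda)\quad\Longleftrightarrow\quad\Lambda_n\to\Lambda\quad\Longleftrightarrow\quad G(\Lambda_n)\to G(\Lambda).
\]
Applied to constant sequences, this shows that $F$ and $G$ are injective. They are therefore homeomorphisms, and so is $\Hz=G\circ F^{-1}$.
\end{proof}

Since $r$ may vary in Proposition \ref{CB}, the same argument identifies the space of all CB laws with $\R\times\mathbf L$. In particular, $\mathbf L$ is homeomorphic to the quotient of that space obtained by forgetting the drift.

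\section{The infinite time horizon}\label{infinite}

The uniform Skorohod topology was introduced in \cite{CLU} on the whole half-line. Limit theorems for CB processes in topologies of this kind can be found in \cite{CLU,CPU,Labbe}. Here we settle the corresponding version of Theorem \ref{homeo}.

Let $\D_\infty$ be the space of c\`adl\`ag paths from $\R_+$ to $[0,\infty]$ that have a limit at infinity. We give it the separable metric $\rho_\infty$ defined by \eqref{rho} with $\R_+$ in place of $[0,T]$. Extending a path by its final value is a $1$-Lipschitz map from $\D([0,T],[0,\infty])$ to $\D_\infty$.

By \eqref{generator}, the function $Ae_1$ has constant sign, so $M_t=e^{-X_t}$ is a bounded submartingale or supermartingale. In particular it converges. Thus $X$ is a random element of $\D_\infty$, namely the a.s.\ limit of the stopped processes $X_{\cdot\wedge T}$ as $T\to\infty$. Note also that $\psi\equiv0$ only for $(r,\Lambda)=(0,0)$, in which case $X$ is constant.

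\begin{proposition}
Give $\mathbf\Psi_r$ the Prohorov distance associated with $\rho_\infty$. If $r\neq0$, then $\Hz$ is a homeomorphism. If $r=0$, it is a homeomorphism after the constant process and its image are removed, but $\mathbf\Psi_0$ and $\mathbf L$ are not homeomorphic.
\end{proposition}
\begin{proof}
Convergence in law in $\D_\infty$ implies convergence in $\D(\R_+,[0,\infty])$, so $\Hz$ is continuous by Theorem \ref{homeo}. For the inverse, we must show that $\psi_n\to\psi\not\equiv0$ implies $X^n\Rightarrow X$ in $\D_\infty$.

(i) The function $\psi$ vanishes at $0$, and is either strictly convex or linear and nonzero. So there is $q\in[0,\infty]$ with $\psi<0$ on $(0,q)$ and $\psi>0$ on $(q,\infty)$. By \eqref{semigroup}, $u_t(\lambda)\to q$ as $t\to\infty$, for every $\lambda>0$.

If $q<a<\infty$, choose $t_0>0$ with $u_{t_0}(\lambda)<a$. For large $n$ we have $\psi_n(a)>0$ and, by Proposition \ref{CB}, $u^n_{t_0}(\lambda)<a$. The differential equation then keeps $u^n_t(\lambda)$ below $a$ for all $t\geq t_0$. The symmetric argument applies to $0<a<q$. Hence $u^n_t(\lambda)\to q$ as $n,t\to\infty$ jointly. With $M^n=e^{-X^n}$, this gives
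\begin{equation}\label{joint}
\lim_{n,t\to\infty}\E[M^n_t]=\lim_{n,t\to\infty}\E[(M^n_t)^2]=e^{-xq}.
\end{equation}

(ii) Fix $\varepsilon>0$ and let $\sigma=\inf\{t\geq T:|M^n_t-M^n_T|>\varepsilon\}\leq\infty$. For $\alpha,\beta\in[0,1]$,
\[
|\beta-\alpha|\leq\alpha+\beta-2\alpha\beta=2\alpha(1-\alpha)+(1-2\alpha)(\beta-\alpha).
\]
By optional stopping, $\E[M^n_\sigma-M^n_T\mid\mathcal F_T]$ lies between $0$ and $\E[M^n_\infty-M^n_T\mid\mathcal F_T]$, and the latter has constant sign. Taking $\alpha=M^n_T$ and $\beta=M^n_\sigma$, we obtain
\[
\varepsilon\,\p(\sigma<\infty)\leq\E|M^n_\sigma-M^n_T|\leq2\,\E[M^n_T(1-M^n_T)]+\big|\E[M^n_\infty]-\E[M^n_T]\big|.
\]
By \eqref{joint}, it follows that $\rho_\infty(X^n,X^n_{\cdot\wedge T})\to0$ in probability as $n,T\to\infty$. For fixed $T$, Proposition \ref{CB} gives $X^n_{\cdot\wedge T}\Rightarrow X_{\cdot\wedge T}$. The triangle inequality for the Prohorov distance now yields $X^n\Rightarrow X$ in $\D_\infty$.

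(iii) If $\psi\not\equiv0$, then \eqref{joint} for a constant sequence shows that $M_\infty\in\{0,1\}$ a.s. So $X$ is a.s.\ at distance at least $e^{-x}\wedge(1-e^{-x})$ from the constant path, and the constant process is an isolated point of $\mathbf\Psi_0$. The space $\mathbf L$ has no isolated point, because $\Lambda+n^{-1}\delta_0\to\Lambda$.
\end{proof}

\section{Remarks on the normalization}\label{normal}

Formulas \eqref{Lambda} and \eqref{drift} are those used in \cite[Theorem 7.1]{CGP}. So is \eqref{inverse}, except that the integral defining $b$ must be taken against the L\'evy measure $\nu$, as \eqref{drift} requires. The state space has to contain $\infty$, since some measures in $\mathcal M$ correspond to explosive processes.

In Section 2.1 of \cite{CGP}, however, the mechanism is written as
\[
b'\lambda+c'\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda w}-1+\lambda w1_{\{w<1\}}\big)\nu(dw),
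\]
so that $b=\nu(\{1\})-b'$ and $c=2c'$. The theorem must be read with $(b,c)$. This reading agrees with the dual coalescent computed in \cite[Sections 6 and 7]{CGP}, whose atom at $0$ is $2c'/z$. With $(b',c')$ inserted in the same formulas the map is not a homeomorphism, as each of the following examples shows.
\begin{enumerate}
\item Take $c'=0$ and $\nu_n=n^2\delta_{1/n}$. The CB processes converge to a diffusion with $c'=1/2$. The measures \eqref{Lambda} converge to $z^{-1}\delta_0$, whose mass is $2c'/z$ and not $c'/z$.
\item Take $c'=0$ and $\nu=\delta_w$, and keep \eqref{drift} fixed with $b'$ in place of $b$. The left and right limits of $\psi(1)$ at $w=1$ then differ by $2$. By Proposition \ref{CB}, the law of the CB process is discontinuous in $w$, whereas $\Lambda$ is continuous.
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{feller}}\label{app}

We use Aldous's criterion \cite{Aldous} in the following form \cite[Theorems 16.10 and 16.11]{Ka}. Let $Y^n,Y$ be c\`adl\`ag processes in a compact metric space. Suppose that the finite-dimensional distributions converge, and that $d(Y^n_{\tau_n},Y^n_{\tau_n+\delta_n})\to0$ in probability for all uniformly bounded stopping times $\tau_n$ of $Y^n$ and all positive constants $\delta_n\to0$. Then $Y^n\Rightarrow Y$ in $\D(\R_+,E)$.

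(i) For $f\in\mathcal D$, the map $s\mapsto P^n_{t-s}P_sf$ has derivative $P^n_{t-s}(A-A_n)P_sf$. Hence
\[
\|P^n_tf-P_tf\|_\infty\leq t\,\sup_{s\leq t}\|(A_n-A)P_sf\|_\infty\longrightarrow0.
\]
Since the operators $P^n_t,P_t$ are contractions, the convergence extends to all $f\in\mathcal C(E)$. By the Markov property, the finite-dimensional distributions converge.

(ii) Given $\varepsilon>0$, the Stone--Weierstrass theorem and the density of the span of $\mathcal D$ provide finitely many $g_i\in\mathcal C(E)$ and $f_i\in\mathcal D$ with $|d(v,v')-\sum_ig_i(v)f_i(v')|\leq\varepsilon$ on $E\times E$. As $d(v,v)=0$, for all $v\in E$ and $\delta>0$ we have
\[
\E_v\big[d(v,Y^n_\delta)\big]\leq2\varepsilon+\sum_ig_i(v)\big(P^n_\delta f_i(v)-f_i(v)\big)\leq2\varepsilon+\delta\sum_i\|g_i\|_\infty\|A_nf_i\|_\infty.
\]
The last sum is bounded in $n$, by \eqref{criterion} with $s=0$. The strong Markov property at $\tau_n$ now gives Aldous's condition. \qed

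\end{document}
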